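# Capacitated Vehicle Routing Has No PTAS in Doubling Metrics Unless ETH Fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling salesman problem has a polynomial-time approximation scheme (PTAS) in every fixed doubling dimension. For capacitated vehicle routing, only a quasi-polynomial scheme is known there. We show that this difference is inherent. Under the Exponential Time Hypothesis, there is an absolute constant ε₀ > 0 such that, in every sufficiently large fixed doubling dimension d, a (1+ε₀)-approximation requires time exp((log n)^{Ω(d)}). This matches the known upper bound exp((log n)^{O(d)}). The result holds with one depot and unit demands.

## 1. Introduction

In the capacitated vehicle routing problem (CVRP) we are given a depot and n clients in a metric space, and a capacity k. We must serve all clients by tours through the depot, each serving at most k clients, with minimum total length OPT. A metric has *doubling dimension* at most d if every ball is covered by 2^d balls of half its radius.

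**Previous results.** For TSP in doubling metrics, Talwar's quasi-polynomial scheme [15] was improved to a PTAS by Bartal, Gottlieb and Krauthgamer [1]. Steiner forest also has a PTAS there [2]. For CVRP with arbitrary capacity, the following is known.

- Das and Mathieu [3] gave a quasi-polynomial scheme in the plane, and Sitters [14] reduced the time to n^{O(log log n)}. Friggstad, Grandoni, Mousavi, Ren and Salavatipour [6] recently announced a PTAS for Euclidean CVRP.
- Mathieu and Zhou [12] gave a PTAS on trees.
- In doubling dimension d, Jayaprakash and Salavatipour [9] gave a scheme with running time exp((log n)^{O(d)}) for fixed d and ε.

This leaves the question of whether CVRP, like TSP, has a PTAS in doubling metrics. To our knowledge, no approximation lower bound above 1 was known for unit demands in any fixed doubling dimension. We answer the question negatively under the Exponential Time Hypothesis (ETH).

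**Theorem 1.** There are absolute constants ε₀, c > 0 and d₀ ≥ 1/c with the following property. Assuming ETH, for every fixed d ≥ d₀, no algorithm approximates CVRP within 1+ε₀ in doubling dimension d in time exp(O((log n)^{cd})). In particular, there is no PTAS.

Thus the dependence on n in [9] is optimal up to the constant multiplying d. Theorem 1 follows from an unconditional reduction.

**Theorem 2.** There are absolute constants ε₀, c₀ > 0 with the following property. Fix an integer q ≥ 1. From a 3-CNF formula with s clauses one can deterministically construct, in time exp(s^{2/q}(log s)^{O(1)}), a CVRP instance of doubling dimension at most c₀q and a number Θ such that:

- if the formula is satisfiable, then OPT ≤ Θ;
- otherwise, OPT > (1+ε₀)Θ.

*Proof of Theorem 1.* Take d₀ = 8c₀, c = 1/d₀ and q = ⌊d/c₀⌋. Then q ≥ 8 and cd ≤ q/4. The supposed algorithm would decide 3-SAT in time exp(s^{1/2+o(1)}). By the sparsification lemma [8], this contradicts ETH. ∎

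Likewise, a PTAS in every fixed doubling dimension would place NP in DTIME(2^{n^δ}) for every δ > 0.

**The idea.** Our analysis resembles the Pythagorean accounting used by Le, Solomon, Than, Tóth and Zhang for shallow-light trees [11]. There, one piece of a tree pays for two orthogonal tasks, radial progress A and angular progress B, and is charged √(A²+B²) rather than A+B. A similar saving, with L tasks instead of two, appears in our hard instances.

We place copies of one hard flow problem at L different scales. Each scale accounts for a fraction of order 1/L of the total cost, so the scales matter only in aggregate. Each copy needs long wires, and separate wires for every scale would be too expensive. Instead, all scales share the same wires. Their fluctuations in flow are orthogonal, so the required capacity grows like √L rather than L. We cut the recursion when an accumulated quantity first crosses a threshold, which resembles the pruning step of [11]. The same accounting, applied to slopes of dual potentials, proves soundness. No theorem of [11] is needed.

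Several other ingredients have classical sources. Section 2 adapts the two-commodity reduction of Even, Itai and Shamir [5]. The recursive space is in the style of Laakso [10]. Lemma 4 is a discrete relative of the Murat–Tartar div–curl lemma, proved by a Vitali covering argument.

**Conventions.** K is a sufficiently large absolute integer constant, fixed at the end. Constants in O(·) and Ω(·) are independent of K, q and the formula, unless indicated by subscripts. In ℝ², "dist" is ℓ₁ distance. Doubling dimension O(q) is equivalent to the following packing bound: every ball of radius r contains at most 2^{O(q)} points with mutual distances greater than r/2. This bound passes to subsets.

## 2. A hard circulation problem

We use Dinur's quasi-linear PCP theorem [4], followed by the standard reduction to bounded occurrences [13]. Together they transform, in polynomial time, a 3-CNF formula with s clauses into a 3-CNF formula Φ with at most s(log s)^{O(1)} clauses, in which every variable occurs O(1) times. If the input is satisfiable, so is Φ (the YES case). Otherwise, every assignment violates an Ω(1) fraction of the clauses of Φ (the NO case).

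Build a directed multigraph F. It has nodes v⁻, v⁺ for each variable v, nodes Γ⁻, Γ⁺ for each clause Γ, and nodes o⁻, o⁺ for each occurrence o of a literal. Each arc e has a *range* R_e ⊆ [0,1]².

- For each occurrence o, there is a *shared* arc o⁻→o⁺ with range [0,1]².
- For each variable v, there is an arc v⁺→v⁻ with range {(1,0)}.
- For each literal of v, with occurrences o₁,…,o_r, there are arcs v⁻→o₁⁻, o₁⁺→o₂⁻, …, o_r⁺→v⁺ with range [0,1]×{0}. If r = 0, there is one such arc v⁻→v⁺. Together with the shared arcs, these form the literal's *route*.
- For each clause Γ, there is an arc Γ⁺→Γ⁻ with range {(0,1)}. For each occurrence o in Γ, there are arcs Γ⁻→o⁻ and o⁺→Γ⁺ with range {0}×[0,1].
- For every arc listed so far, there is an opposite arc with range {(0,0)}.

Let N be the number of nodes. It is linear in the size of Φ. Degrees are O(1), and every node has equal indegree and outdegree.

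For a real function x on the arcs, let ∂x(i) be inflow minus outflow at node i. Thus ∂(3−y) = −∂y. For two functions x, y, define

viol_e = dist((x_e,y_e), R_e) + 𝟏[e is shared, x_e ≥ 1/4 and y_e ≥ 1/4].

**Lemma 3.** In the YES case there are {0,1}-valued x, y with ∂x = ∂y = 0 and viol_e = 0 for all e. In the NO case, all real x, y satisfy

‖∂x‖₁ + ‖∂y‖₁ + Σ_e viol_e = Ω(N).

*Proof.* Given a satisfying assignment, send x around each variable through the route of its false literal. Send y around each clause through one true occurrence. No shared arc carries both.

For the NO case, let δ be a small absolute constant. Call a node *clean* if |∂x| and |∂y| are at most δ there and every incident arc has viol_e ≤ δ. For each variable, declare false the literal whose route starts with the larger x-value, breaking ties arbitrarily.

Let Γ be a violated clause. Suppose that Γ⁻ and all nodes on the routes of its variables are clean. For such a variable v, approximate conservation at v⁻ gives x ≥ 1/2−O(δ) on the first arc of the false route. At each inner node of this route, only the two route arcs have ranges permitting x ≠ 0. Degrees and route lengths are bounded, so x ≥ 1/2−O(δ) along the whole route.

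In the same way, some shared arc of Γ has y ≥ 1/3−O(δ). That arc lies on a false route, so its violation is at least 1, a contradiction.

Each node is relevant to O(1) clauses. Hence Ω(N) nodes are not clean, and the bound follows. ∎

## 3. Networks and switches

A *network of span λ* is a connected acyclic digraph with terminals a, b, positive edge lengths |e|, and a *time* function t on its vertices with t(b)−t(a) = λ. Each edge has a *width* w_e and an *allowed set* S_e ⊆ ℤ². There are two kinds of edges.

- Along an *ordinary* edge, time increases by |e|. Its allowed set consists of the integer points of a box [X⁻,X⁺]×[Z⁻,Z⁺], where 0 ≤ X⁻ ≤ X⁺ ≤ Z⁻ ≤ Z⁺ are integers. Its width is Z⁺.
- Along a *flat* edge, time is constant. Its width is 1, and S_e = {(0,0), ±(0,1), ±(1,1)}.

The *volume* of a set of edges is Σ w_e|e|. A *routing* is a pair (X,Z) of integer a–b flows, with negative edge values allowed. Its *value* is the pair of flow values. Its *penalty* is

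pen(X,Z) = Σ_e |e| · dist((X_e,Z_e), S_e).

We need a network that behaves like a shared arc even when it carries many units of flow. It rests on the following fact.

**Lemma 4.** In the M×M grid graph, take J left-to-right walks and J top-to-bottom walks, where J ≤ M. Let load(p) be the number of walks visiting p. Then Σ_p (load(p)−1)₊ = Ω(J²).

*Proof.* Call (load(p)−1)₊ the *excess* of p. Let B(p,r) be the ℓ∞ ball, and let ν(p,r) count the walks meeting it. For each p of positive excess, let r(p) be the largest integer r ≥ 0 with ν(p,r) ≥ 100r. Then r(p) ≤ M/50.

For r = r(p), we claim that B(p,2r) has total excess at least (r+1)². This is clear if r = 0. Otherwise, every walk has diameter at least M−1 > 4r. So every walk meeting B(p,r) leaves B(p,2r), and visits at least r of its points. The excess is therefore at least 100r²−(4r+1)² ≥ (r+1)².

Process these points by nonincreasing r(p). Keep p if B(p,2r(p)) is disjoint from the balls already kept. Every point of positive excess then lies in B(p,4r(p)) for some kept p. By maximality of r(p),

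ν(p,4r(p)+1) < 400(r(p)+1).

Each left-to-right walk shares a vertex with each top-to-bottom walk, and that vertex has positive excess. Therefore

J² ≤ 400² Σ_{p kept} (r(p)+1)² ≤ 400² Σ_p (load(p)−1)₊. ∎

**The switch of size M and span λ.** Put h = λ/(2M+2). Start with the points (i,j) ∈ {0,…,M+1}², where i is the row and j the column. The point (i,j) has time (i+j)h. The terminals are (0,0) and (M+1,M+1). All edges have length h.

Split each inner point p into p^in and p^out, joined by a flat edge p^in→p^out. For boundary points, put p^in = p^out = p. Add the following ordinary edges.

- For consecutive points p, p′ in each of the rows 1,…,M, add a *horizontal* edge p^out→p′^in with allowed set [0,1]×{1}. Also add a *helper* edge p^in→p′^out with allowed set {(0,1)}.
- For consecutive points p, p′ in each of the columns 1,…,M, add a *vertical* edge p^out→p′^in with allowed set {0}×[0,1].
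- Join consecutive boundary points in the direction of increasing time.

For 1 ≤ i, j ≤ M, extend row i to the terminals along columns 0 and M+1, and extend column j along rows 0 and M+1. A boundary edge on r extended rows has allowed set [0,r]×{2r}. One on r extended columns has allowed set {0}×[0,r]. The remaining boundary edges have allowed set {(0,0)}.

The widths w form a flow of value 3M: two units for each row and one for each column.

**Lemma 5.** Write the value of a routing of the switch as M(x, 3−y).

(a) For (x,y) ∈ {(0,0),(1,0),(0,1)}, there is such a routing with zero penalty and 0 ≤ X ≤ Z ≤ w.

(b) Every such routing has penalty Ω(Mλ · viol), where viol is the violation of (x,y) on a shared arc.

*Proof.* Let Y = w−Z, a flow of value My. For (a), send x units of X along each extended row, using horizontal and flat edges. Send y units of Y along each extended column, using vertical and flat edges.

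For (b), the edges spanning any one of the 2M+2 time steps form a cut. In the coordinates (X,Y), their allowed boxes sum to [0,M]². Summing over these cuts gives

pen ≥ Mλ · dist((x,y), [0,1]²).

Now suppose x, y ≥ 1/4. Let δ_e = dist((X_e,Z_e), S_e), which is an integer. It suffices to prove Σδ_e = Ω(M²), since pen = hΣδ_e.

By flow decomposition, choose J = ⌈M/4⌉ simple terminal-to-terminal paths, ignoring edge directions, that together use each edge at most |X_e| times. Choose J paths for Y in the same way.

We claim that an inner point p is visited by at most 1+O(δ(p)) of these paths, where δ(p) sums δ_e over the edges at p^in and p^out. If δ(p) ≥ 1, this follows from |X_e|+|Y_e| ≤ O(1)+δ_e. If δ(p) = 0, both flows vanish on the helper edges. By conservation, X has one value in {0,1} on the two horizontal edges and the flat edge, and vanishes on the vertical edges. The symmetric statement holds for Y. Both values cannot be 1, because (X,Z) = (1,0) is not allowed on a flat edge. This proves the claim.

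Contract the flat edges. From each X-path, keep the part strictly between its last visit to column 0 and its next visit to column M+1. Move its visits to rows 0 and M+1 into rows 1 and M, respectively. This gives a left-to-right walk in the inner grid. Every edge at a moved vertex requires X = 0, so O(Σδ_e) visits are moved in total. Treat the Y-paths symmetrically.

The resulting walks have total excess O(Σδ_e). Lemma 4 finishes the proof. ∎

## 4. Sharing wires among many scales

We view a network as a metric space by treating its edges as undirected segments.

**Proposition 6.** From F one can construct a network H of span 1 and an even integer m ≥ K⁴ with the following properties.

1. The construction time, m, all widths and all reciprocal edge lengths are at most exp(O_{q,K}(N^{2/q} log N)).
2. H has volume O(m), diameter O(1) and doubling dimension O(q). Directed a–b paths have length at most 2. The widths at every vertex have even sum.
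3. In the YES case, there is a routing of value (m,3m) with 0 ≤ X ≤ Z ≤ w. The edges with (X_e,Z_e) ∉ S_e have volume O(m/K²). The edges with Z_e < w_e form a connected graph containing a.
4. In the NO case, every routing has penalty Ω(m/K).

### 4.1 Construction

Set

Λ = ⌈N^{1/q}⌉,  T = K⁴Λ,  L = K⁴Λ²,  α = 1/(KΛ).

**The base graph G.** A *position* is a triple z ∈ {1,…,Λ}^q × {1,…,Λ}^q × {0,1}, consisting of two blocks and a bit. The graph G has a vertex (t,z) for each position z and each t = 1,…,T−1. It has a unit edge (t,z)→(t+1,z′) whenever ‖z−z′‖∞ ≤ 1. Distances between these vertices differ from ℓ∞ distances by at most 1.

Fix a position z₀. Add a terminal a at time 0, joined only to (1,z₀), and a terminal b at time T, joined only from (T−1,z₀). Then G has degree 2^{O(q)}, doubling dimension O(q) and diameter O(T).

**Tracks.** Give the nodes i of F distinct addresses p_i ∈ {1,…,Λ}^q. Each node gets a directed a–b path in G, called its *track*. Track i reaches its home position (p_i,p_i,0) by time Λ, and leaves for b at time T−Λ. In between it stays at home, except during the following rounds.

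Partition the arcs of F into O(1) matchings. Starting at time ⌈T/3⌉, perform one round of 2Λ+1 steps for each matching. For each arc i→j of the matching, the round proceeds as follows.

- In the first Λ steps, track i moves to (p_i,p_j,0), changing only its second block. Track j first sets its bit to 1 and then moves to (p_i,p_j,1), changing only its first block.
- Both tracks keep their positions for one step. The edge from track i before this step to track j after it is the *arc edge* of i→j.
- Both tracks return home by reversing their moves.

For large K, the rounds end before time 2T/3. The tracks are vertex-disjoint during [Λ,T−Λ]. Indeed, a track with bit 0 has its own address in the first block, and a track with bit 1 has its own address in the second.

An edge on some track is a *link*. Its *share* π_e is the fraction of the N tracks that use it. Thus π is a unit flow and Σπ_e = T. Edges that are neither links nor arc edges are *empty*.

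**Cables.** A *cable* is a network with a level j ∈ {0,…,L}, a size C and a span λ. At level L, it is a single ordinary edge, called a *leaf*, with allowed set [0,2C]×[2C,4C].

At level j < L, take a copy of G with edges of length λ/T, put M = αC/N, and modify it as follows.

- Replace each link e by a cable of level j+1, size π_eC and span λ/T.
- Replace the edge of each shared arc by a switch of size M and span λ/T.
- Give every other arc edge the allowed box {M(x,3−y) : (x,y) ∈ R_e}.
- Give every empty edge the allowed set {(0,0)}.

Let H be the cable of level 0, span 1 and size m = 2KΛN^L. Sizes at level j are multiples of 2KΛN^{L−j}. Hence αC is always an integer, and M is always a positive even integer.

### 4.2 Size and geometry

For fixed q and K, the graph G has size polynomial in N. There are L levels, and each switch has O(m²) edges. This proves property 1.

Define the *mass* of a cable Q to be μ(Q) = Cλ/m. Consider the *random descent* that starts at H and repeatedly enters the child at link e with probability π_e/T. It visits Q with probability μ(Q). In particular, the masses at each level sum to 1.

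For a non-leaf cable Q, put

ω_Q := Mλ/T = m·μ(Q)/(KLN).  (1)

Each of its O(N) arc edges or switches has volume O(ω_Q). These contribute O(m/K) over all cables, and the leaves contribute 4m. So H has volume O(m).

Every flat edge on a directed a–b path follows an ordinary edge of equal length, so the path has length at most 2. Widths outside switches are even, and widths in a switch form a flow of even value. This gives the parity claim.

Time differences are lower bounds on distances. It follows that the terminals of a cable or switch of span λ are at distance exactly λ, attained along a track or along the boundary. Its diameter is O(λ), by summing a geometric series over the levels.

It remains to bound the doubling dimension. Let H_j be the graph obtained from a single link by j rounds of replacing links by G, without inserting switches. The terminals of G have degree one, so H_j has degree 2^{O(q)}. Its edges have length at least T^{−j}.

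Consider points with mutual distances greater than r/2 in a ball of radius r in H. Let c₁ be a large absolute constant. If r > c₁, there is at most one point. Otherwise, let j ≤ L be the largest index with T^{−j} ≥ r/c₁.

The space H consists of one *piece* for each edge of H_j. A piece is a segment, a switch or a level-j cable. Crossing a piece from terminal to terminal costs at least r/c₁, so the ball meets 2^{O(q)} pieces. Within a piece, the ball is covered by at most three radius-r balls of the piece's own metric, centered at its terminals or at the original center. Our points remain separated in that metric.

A segment has doubling dimension O(1). So does a switch, which is a planar grid with bounded local modifications. For a cable with j < L, we have T^{−j−1} < r/c₁. Each of its points is therefore within r/10 of a vertex of its top copy of G. These vertices have their scaled G-distances, so they have doubling dimension O(q).

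Each piece thus contains 2^{O(q)} of our points. This proves property 2.

### 4.3 The YES case

Take x, y from Lemma 3. Put the vector g_e = (x_e, 3−y_e) on each arc edge of G. Extend g to a ℤ²-valued circulation on G as follows. During the rounds, a link of track i carries the total delivered to that track so far, minus the total removed. Since x and 3−y are circulations in F, this amount returns to zero when the rounds end. All other edges carry zero.

We have ‖g_e‖∞ = O(1). Links with g_e ≠ 0 have share 1/N and lie in O(Λ) time steps. A circulation sums to zero over each time step, so the sum of g over links is minus its sum over arc edges. For a link chosen with probability π_e/T, this gives

‖𝔼g_e‖∞ = O(1/T),  𝔼‖g_e‖∞² = O(Λ/T).  (2)

Define the routing from the top down. A cable Q of size C will carry the value V_Q = C((1,3)+u_Q), where u_H = 0. Call Q *active* if ‖u_Q‖∞ ≤ 1/2.

- If Q is active, use the flow πV_Q + Mg on its copy of G, and fill its switches using Lemma 5(a). The child at link e gets the vector u_Q+αg_e.
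- Otherwise, use the flow πV_Q. The arc edges and switches carry zero, and all children inherit u_Q.

All flows are integral. For large K, every ‖u_Q‖∞ is at most 3/4. Hence every leaf has (X_e,Z_e) ∈ S_e and Z_e < w_e, and 0 ≤ X ≤ Z ≤ w holds everywhere.

Along the random descent, u_Q is a sum of independent copies of αg_e until it first leaves [−1/2,1/2]². By (2), over L steps each coordinate has

total drift O(Lα/T) = O(1/K),  total variance O(Lα²Λ/T) = O(1/K²).

By Kolmogorov's maximal inequality, inactive cables have mass O(1/K²) at each level. Only their arc edges and switches can violate allowed sets. By (1), these have total volume O(m/K³).

Finally, the leaves form a connected graph containing a and the endpoints of every arc edge. Inside a switch, w−Z is a nonnegative flow in an acyclic graph, so its support is connected to the terminals. Empty edges have width zero. This proves property 3.

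### 4.4 The NO case

Let (X,Z) be a routing with penalty P. Regard each switch as a single edge carrying the value of its routing. This gives flows on H_L. In a non-leaf cable Q, write the flow on arc edge e as M(x_e^Q, 3−y_e^Q). Lemma 5(b) and the definition of the other arc edges give

Σ_Q ω_Q Σ_e viol_e(x^Q,y^Q) = O(P).  (3)

We show that x^Q and y^Q are nearly circulations on average. Let (U,v^Q) be either (X, x^Q) or (Z, 3−y^Q).

**A potential for one cable.** Let ψ equal 0 outside [T/6,5T/6], equal 1 on [T/3,2T/3], and be linear on the two remaining intervals. On the vertex of track i at time t in G, set

f_Q = ψ(t) · sign(∂v^Q(i)).

Set f_Q = 0 off the tracks. This is well defined because the tracks are disjoint wherever ψ ≠ 0.

Write Δf_Q(e) for the value at the head of e minus the value at its tail. Then |Δf_Q| ≤ 2 on all edges, and |Δf_Q| ≤ 6/T on links. Moreover,

Σ_{links} π_e Δf_Q(e) = 0,  Σ_{arc edges} v_e^Q Δf_Q(e) = ‖∂v^Q‖₁.  (4)

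The first identity follows by telescoping along each track. The second holds because ψ = 1 during the rounds.

**Combining the scales.** Define *slopes* from the top down, starting with η_H = 0. Call Q *live* if |η_Q| ≤ 1. An edge e of its copy of G gets slope η_e = η_Q+Δf_Q(e) if Q is live, and η_e = η_Q otherwise. A child cable inherits the slope of its link. All slopes have absolute value at most 3.

There is a function f on the vertices of H_L with f(a) = f(b) = 0 and Δf(e) = η_e|e|. To construct it, interpolate linearly in time between the terminals of each cable, and add (λ/T)f_Q if the cable is live. Since U is an a–b flow,

Σ_{e∈H_L} U_e η_e |e| = 0.  (5)

By (4), the slope along the random descent is a martingale with increments at most 6/T. Martingale increments are orthogonal, so at every level

𝔼η_Q² ≤ 36L/T² = 36/K⁴.  (6)

Thus 𝔼|η_Q| ≤ 6/K², and cables that are not live have mass at most 36/K⁴ at each level.

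Use (4) to isolate the terms Δf_Q on arc edges in (5). With Q ranging over non-leaf cables, we get

Σ_{Q live} ω_Q‖∂v^Q‖₁ ≤ Σ_Q ω_Q|η_Q| Σ_e |v_e^Q| + Σ_{leaves} |U_eη_e||e| + Σ_{empty} |U_eη_e||e|.

We bound the three terms on the right.

- We have |v_e^Q| ≤ 3+viol_e. By (1), (3) and (6), the first term is O(m/K³+P).
- On a leaf of size C, we have |U_e| ≤ 4C+dist((X_e,Z_e),S_e). By (6), the second term is at most 24m/K²+3P.
- The third term is at most 3P.

Hence

Σ_{Q live} ω_Q‖∂v^Q‖₁ = O(P+m/K²).  (7)

Apply this argument to both X and Z. The non-leaf cables that are live for both have total mass at least L/2. Multiply the inequality of Lemma 3 by ω_Q and sum over these cables. By (1), (3) and (7),

Ω(m/K) ≤ O(P+m/K²).

For large K this gives P = Ω(m/K), completing the proof of Proposition 6. ∎

## 5. From networks to vehicle routing

Each unit of width will become a dense line of clients. Two distant clusters make vehicle capacity expensive, at two different prices. These prices let us encode the allowed sets.

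### 5.1 The instance

Attach to b a path of length 2K², with points b₁ and b₂ at distances K² and 2K² from b. Call it the *tail*, and call the resulting space H⁺. The instance lies in H⁺×ℝ with the sum metric, which has doubling dimension O(q). We call the second coordinate *height*.

Let w_max be the largest width, and set

1/τ = ⌈K² w_max / min_e |e|⌉,  k = 16K⁴/τ.

The depot is (a,0). Place km clients at (b₁,0) and km/2 clients at (b₂,0).

Above each edge e of H, draw w_e *lines*, namely copies of e at heights 2τ, 4τ, …, 2w_eτ. Each line has a *type* κ. For an ordinary edge, the numbers of lines of types 0, 1, 2, 3 are, respectively,

X⁻,  X⁺−X⁻,  Z⁻−X⁺,  Z⁺−Z⁻.

The line of a flat edge has type 0.

Cut e into ⌊|e|/τ⌋ open intervals of length τ, called *cells*, and one remainder shorter than τ. Above the midpoint of each cell, each line has a *site* holding 1+K²κ clients.

This completes the instance. Its size and construction time are exp(O_{q,K}(N^{2/q} log N)).

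**States of a line.** Consider the three vectors A = (1,1), B = (0,1) and O = (0,0), called *states*, with *prices* ρ = 2, 1, 0. On an ordinary line of type κ, the state σ = (σ₁,σ₂) has *reduced cost* ρκ−σ₁−3σ₂.

| κ | A | B | O | best states |
|---|---|---|---|---|
| 0 | −4 | −3 | 0 | A |
| 1 | −2 | −2 | 0 | A, B |
| 2 | 0 | −1 | 0 | B |
| 3 | 2 | 0 | 0 | B, O |

For an ordinary line ℓ, let r(ℓ) be the minimum in its row. For a flat line, put r(ℓ) = 0 and call all five vectors of its allowed set best. The table shows that **S_e is exactly the set of sums of one best state from each line above e.**

Let r_e be the sum of r(ℓ) over these lines, so −4w_e ≤ r_e ≤ 0. Define

Θ₀ = Σ_e |e|(w_e + r_e/8) + 10m/8 + 4K²m.

Since H has span 1, every routing of value (m,3m) satisfies

Σ_{e ordinary} |e|(X_e+3Z_e) = 10m.  (8)

### 5.2 Upper bound

**Lemma 7.** In the YES case, OPT ≤ Θ₀+O(m/K²).

*Proof.* Take the routing in Proposition 6(3). Above e, give X_e lines state A, give Z_e−X_e lines state B, and give the rest state O. Use best states whenever (X_e,Z_e) ∈ S_e.

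The A-lines decompose into m directed a–b paths. Pair them into m/2 tours and extend these to b₂. Likewise, the B-lines give m tours extended to b₁. The O-lines form a connected multigraph containing a. Its degrees are even, because w and Z both have even sum at every vertex. Take an Euler tour of it.

Each line is traversed once, and its clients are served during that traversal. Returning to height 0 at both ends of a line costs at most 4τw_max ≤ 4|e|/K². The total length so far is

Σ_e w_e|e| + 4K²m + O(m/K²).

There are O(K²m/τ) = O(km/K²) clients on lines. As in tour partitioning [7], cut the Euler tour into O(m/K²) pieces that respect the capacity. Join each piece to the depot at cost O(1).

An A-tour or B-tour traverses lines of total length at most 4. It therefore serves at most 16K²/τ ≤ k line clients. Fill its remaining capacity at its cluster.

Let n_A and n_B count the clients on A-lines and B-lines. Exactly n_A clients remain at b₂, and n_B remain at b₁. Serve them with ⌈n_A/k⌉ and ⌈n_B/k⌉ direct tours. Since m ≥ K⁴ and 2K²/k = τ/(8K²), these cost at most

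(2K²/k)(2n_A+n_B) + O(m/K²) ≤ (1/8) Σ_{lines} |e|ρκ + O(m/K²).

All lines have best states, except for lines of total length O(m/K²). Flat lines have κ = 0. So (8) gives

Σ_{lines} |e|ρκ = 10m + Σ_e |e|r_e + O(m/K²).

Adding the costs proves the lemma. ∎

### 5.3 Lower bound

**Lemma 8.** Every CVRP solution has length at least Θ₀ + pen(X,Z)/64 − O(m/K²) for some routing (X,Z) of H.

*Proof.* Realize each leg of each tour by a shortest path in H⁺ at constant height, followed by a change of height. The *rank* of a tour is 2 if it reaches b₂, is 1 if it reaches b₁ but not b₂, and is 0 otherwise.

**The tail.** Let n_i count the line clients served by tours of rank i. There are at least m/2+n₂/k tours of rank 2. There are at least 3m/2+(n₁+n₂)/k tours of positive rank. Hence the length above the tail is at least

4K²m + (τ/(8K²))(n₁+2n₂).  (9)

**The routing.** Select m/2 tours of rank 2 as *A-tours*. Select m other tours of positive rank as *B-tours*. Project each selected tour to H⁺ and delete its excursions into the tail. Cut it at b and reverse its second part. This gives two a–b walks in H.

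Let X be the net flow of the walks from A-tours, and let Z be the net flow of all these walks. Then (X,Z) is a routing of value (m,3m).

**One cell.** A *pass* of a cell is a maximal portion of a tour whose projection lies in the cell. Every pass reaches the midpoint, so its projection has length at least τ. A pass contributes a vector σ ∈ {O, ±A, ±B} to the net flow across the cell. For each cell of e, these contributions sum to (X_e,Z_e).

Assign each site to a pass of lowest rank among those that serve one of its clients. Write ρ for that rank. By (9), the length above the tail is at least

4K²m + (τ/8) Σ_{sites} ρκ.  (10)

A pass with j assigned sites visits j heights that are at least 2τ apart. Its length is therefore at least

τ + 2τ(j−1)₊ = τ(j+|j−1|).

Put χ_e = 1 for ordinary edges and χ_e = 0 for flat edges. Define the *surplus* of this pass to be

|j−1| + (1/8)[ Σ_{assigned sites} (ρκ−r(ℓ)) − χ_e(σ₁+3σ₂) ],

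where ℓ is the line of the site. Let δ be the distance from σ to the set of sums of best states of its j assigned lines. We claim that the surplus is at least δ/32.

- If j ≠ 1, the surplus is at least |j−1|−1/2 ≥ |j−1|/2. Also δ ≤ 2+2j ≤ 6|j−1|.
- If j = 1 and e is flat, both the surplus and δ are zero.
- Suppose j = 1 and e is ordinary. A pass contributing A, B or O has rank at least the price of that state. By the table, its surplus is nonnegative, and is at least 1/8 unless σ is best. A pass contributing −A or −B has surplus at least 3/8. In all cases δ ≤ 4.

This proves the claim. Sum it over the passes of the cell. Their values of j sum to w_e, and their values of δ sum to at least dist((X_e,Z_e),S_e). We obtain

(length above the cell) + (τ/8) Σ_{sites above the cell} ρκ
 ≥ τ[ w_e + r_e/8 + χ_e(X_e+3Z_e)/8 + dist((X_e,Z_e),S_e)/32 ].  (11)

**Summation.** The remainder of e is crossed at least |X_e|+|Z_e−X_e| ≥ χ_e(X_e+3Z_e)/8 times. Add the resulting length bounds for all remainders to (10), and apply (11) to every cell. By (8), the terms containing X_e+3Z_e total 10m/8.

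The cells cover at least a 1−K^{−2} fraction of each edge, and H has volume O(m). So the total length is at least Θ₀ − O(m/K²) + pen(X,Z)/64. ∎

### 5.4 Proof of Theorem 2

By Proposition 6 and Lemmas 7 and 8, there are absolute constants c₂, c₃ > 0 such that

- in the YES case, OPT ≤ Θ₀ + c₂m/K²;
- in the NO case, OPT ≥ Θ₀ + c₃m/K − c₂m/K².

Fix K large enough for all preceding arguments, with K > 4c₂/c₃. Put Θ = Θ₀+c₂m/K². The two bounds differ by more than c₃m/(2K), while Θ = O(K²m). The relative gap is therefore at least an absolute constant ε₀ = Ω(K^{−3}), independent of q.

The doubling dimension is O(q). Since N ≤ s(log s)^{O(1)}, the construction takes time exp(s^{2/q}(log s)^{O(1)}). ∎

## 6. Scope

Coincident clients are not essential. One can separate them by tiny distinct amounts in one further real coordinate. This changes OPT negligibly and keeps the doubling dimension O(q). The lower bound also applies to the splittable, unsplittable and multi-depot problems, which contain ours as a special case. Under randomized ETH, it applies to randomized algorithms.

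We have not optimized d₀ or ε₀, and we claim no lower bound in Euclidean space. Our tracks move sideways at every scale without becoming longer. In Euclidean space each such move incurs the Pythagorean excess exploited in [11], so the construction does not carry over.
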